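# Switching to $H$-free graphs is NP-complete for all but finitely many $H$

Claude

*Autonomous unpublished manuscript*

## Abstract

For a fixed graph $H$, we consider the problem of deciding whether a given graph can be Seidel switched to a graph with no induced $H$. We prove that this problem is NP-complete for every sufficiently large $H$. We also prove NP-completeness for $K_t$ with $t\ge4$, $C_t$ with $t\ge5$, and $P_t$ with $t\ge6$, confirming a conjecture of Antony, Cao, Pal and Sandeep. Under the Exponential Time Hypothesis, none of these problems has a subexponential algorithm. In the other direction, we give polynomial algorithms for the diamond and for every polynomially recognizable hereditary class whose lower switching class is finite.

## 1. Introduction

*Switching* a set $A$ of vertices of a graph $G$ reverses all adjacencies between $A$ and its complement. We denote the result by $G^A$, or by $G^s$, where $s:V(G)\to\{\pm1\}$ equals $-1$ exactly on $A$. A graph is *$H$-free* if it has no induced copy of $H$. We study the following problem.

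> $\mathrm{Sw}(H)$: given an $n$-vertex graph $G$, is some switching of $G$ $H$-free?

This problem is in NP and can be solved in time $2^nn^{O(1)}$. Complementing the input shows that $\mathrm{Sw}(H)$ and $\mathrm{Sw}(\overline H)$ are equivalent.

**Previous results.** The study of $\mathrm{Sw}(H)$ goes back to Kratochvíl, Nešetřil and Zýka [9]. Up to complementation, polynomial algorithms were known for graphs on at most three vertices [4, 5, 9], for $P_4$ [6], for the claw [8], and for the paw [1].

Jelínková and Kratochvíl [8] found the first NP-complete cases, a special infinite family whose smallest member has nine vertices. Antony, Cao, Pal and Sandeep [1] proved NP-completeness for $P_{10}$ and $C_7$, with lower bounds under the Exponential Time Hypothesis (ETH), and stated that their proofs adapt to longer paths and cycles. They conjectured that $P_6$ and $C_6$ are hard, and asked about the three remaining four-vertex cases: $K_4$, $C_4$ and the diamond $K_4-e$. To our knowledge, there was no general hardness theorem.

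**New results.** Our main theorem classifies $\mathrm{Sw}(H)$ for all but finitely many graphs.

**Theorem 1.** *There is a constant $h_0$ such that, for every graph $H$ with at least $h_0$ vertices, $\mathrm{Sw}(H)$ is NP-complete and, assuming ETH, cannot be solved in time $2^{o(n)}$.*

**Theorem 2.** *The same conclusions hold for $H=K_t$ with $t\ge4$, for $H=C_t$ with $t\ge5$, and for $H=P_t$ with $t\ge6$.*

Theorem 2 proves the conjecture of [1] and shows that four vertices suffice for hardness. It also answers their question whether switching equivalent graphs $H$ give polynomially equivalent problems. Unless $\mathrm P=\mathrm{NP}$ they do not, since $K_4$ switches to the complement of the claw.

The *lower switching class* of a class $\mathcal G$ consists of the graphs all of whose switchings lie in $\mathcal G$. The next theorem answers two further questions of [1].

**Theorem 3.**

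*(a) Let $\mathcal G$ be hereditary and recognizable in polynomial time. If its lower switching class is finite, then all switchings of a given graph that lie in $\mathcal G$ can be listed in polynomial time.*

*(b) $\mathrm{Sw}(\mathrm{diamond})$ can be solved in polynomial time.*

We do not obtain a complete dichotomy. Our constant $h_0$ is very large, and finitely many graphs remain unclassified. Among paths, cycles and graphs on at most four vertices, the only ones left, up to complementation, are $C_4$ and $P_5$.

**Idea of the proof of Theorem 1.** We partition $V(H)$ into three parts so that switching any one part destroys $H$ robustly (Section 3). A copy of $H$ can then serve as a not-all-equal clause. We glue such copies along a hypergraph of large girth and fill in all other adjacencies from a fixed random pattern. This pattern forces any copy of $H$ in a switching to lie in one gadget, apart from a few independent sets of a special form (Section 4). Robustness excludes these copies.

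## 2. Preliminaries

An instance of NAE is a list of clauses, each a triple of distinct variables. It is satisfiable if some $\pm1$ assignment is nonconstant on every clause. Both NAE and 3-SAT are NP-complete. Under ETH, neither can be solved in time subexponential in the number of variables plus clauses; see [7] and [1, Section 5]. All our reductions produce linearly many vertices, so each proves both NP-hardness and the ETH bound.

We may assume that each NAE variable occurs in at most seven clauses. Indeed, the clauses $xya,xyb,xyc,abc$, with new variables $a,b,c$, express $x\ne y$. Replace each variable by a chain of such inequalities, and use every second variable of the chain for one occurrence.

A *cycle* of length $j\ge2$ in a hypergraph consists of distinct vertices $v_1,\dots,v_j$ and distinct hyperedges $E_1,\dots,E_j$ with $v_i,v_{i+1}\in E_i$, indices taken cyclically. The *shadow* is the graph joining any two vertices that share a hyperedge. If the hypergraph has no cycle of length at most $g$, then every cycle of length at most $g$ in the shadow lies in one hyperedge.

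Our reductions use a variant of the sparse incomparability lemma; see Feder and Vardi [3] and Kun [10]. We include a proof because we need labels and linear size.

Fix integers $k,d,q,g\ge2$, and put $m=2qk$. For an integer $N$, the *cloud* of a variable $x$ is $\{x\}\times[m]\times[N]$. Its elements are *terminals*, and the middle coordinate of a terminal $v$ is its *label* $\ell(v)$. A *lift* of a tuple of variables $(x_1,\dots,x_j)$ is a tuple $(v_1,\dots,v_j)$ of terminals with distinct labels, where $v_i$ lies in the cloud of $x_i$. The $x_i$ need not be distinct.

**Lemma 4.** *There are a constant $N$ and a polynomial algorithm with the following property. The input is a list of tuples of lengths between $2$ and $k$, with each variable in at most $d$ tuples. The algorithm outputs a bounded number of lifts of each tuple so that:*

1. *The hypergraph of all output lifts has no cycle of length at most $g$.*
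2. *Colour the terminals with $q$ colours in any way, and let $f(x)$ be a most frequent colour in the cloud of $x$. Then each tuple has an output lift in which every $v_i$ has colour $f(x_i)$.*

*Proof.* Put $p=(2q)^{-k}/2$, $\Delta=2dk^3/p^2$ and $L=kmN/p$. We process the tuples in turn, adding at most $L$ lifts of each and keeping all degrees at most $\Delta$.

A *demand* for the current tuple chooses, in each of its clouds, a subset of density at least $1/q$. A lift *meets* the demand if its entries lie in these subsets. There are at most $2^{kmN}$ demands, and meeting all of them gives property 2.

Choose the $v_i$ independently and uniformly from their clouds. They form a lift meeting a given demand with probability at least $(1/q-k/m)^k=2p$.

Call the choice *admissible* if all entries currently have degree less than $\Delta$ and have pairwise distance greater than $g$ in the shadow. The degrees in a cloud sum to at most $dkL$. Hence some entry has degree $\Delta$ with probability at most $p/2$. Two entries are within distance $g$ with probability at most $k^2(k\Delta)^{g+1}/(mN)$, which is at most $p/2$ for large $N$.

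Thus each demand is met by an admissible lift with probability at least $p$. By averaging, some admissible lift meets at least a fraction $p$ of the unmet demands. Find one among the constantly many candidates and add it. This preserves property 1. Since $2^{kmN}(1-p)^L<1$, all demands are met within $L$ steps. ∎

From now on, "lift" means an output lift. A lift as in property 2 is called *faithful*.

## 3. Three robust switchings

Let $H$ have vertex set $V$, and put
$$h=|V|,\qquad r=\lfloor4\log_2h\rfloor+7,\qquad K=12r^2,\qquad \eta=10^{-3}.$$
Throughout Sections 3 and 4, $h$ exceeds a sufficiently large absolute constant. Let $S$ be the matrix with zero diagonal, entry $1$ on edges of $H$, and entry $-1$ on nonedges. Switching by $s$ replaces $S_{uv}$ by $s_us_vS_{uv}$.

Call $Q\subseteq V$ a *near-module* if there is $y\in\{\pm1\}^{V\setminus Q}$ such that the pairs $uv$ with $u\in Q$, $v\notin Q$ and $S_{uv}\ne y_v$ form a forest. Let $b\ge1$ be the largest size of a clique that is a near-module, and fix such a clique $Q_0$. The graphs $H$ and $\overline H$ have the same near-modules. After complementing if necessary, we may therefore assume:
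$$\text{every independent near-module has at most $b$ vertices.}\tag{1}$$

**Proposition 5.** *There is a partition $V=V_1\cup V_2\cup V_3$ with the following property. If $W$ is a union of at most $K$ independent sets of $H$, each of size at most $b$, then none of $H^{V_1},H^{V_2},H^{V_3}$ contains an induced copy of $H-W$.*

We prove this by comparing edge counts. Since $W$ may be large, we first pass to a subset on which its effect is small.

### 3.1 Norms and weights

For $Y\subseteq U\subseteq V$, define
$$\nu(Y,U)=\max\{x^{\mathsf T}Sy:\ x\in[-1,1]^Y,\ y\in[-1,1]^U\},\qquad \mu(U)=\nu(U,U),$$
where vectors are extended by zero. We use Khintchine's inequality [12]: independent uniform signs $\varepsilon_i$ satisfy $\mathbb E|\sum\varepsilon_ia_i|\ge(\sum a_i^2/2)^{1/2}$ for all real $a_i$.

For $|U|\ge2$ we have
$$\mu(U)\ge |U|^{3/2}/2,\tag{2}$$
$$\mu(U)\ge(|Q_0\cap U|-2)(|U|-1),\tag{3}$$
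$$\sum_j\nu(Y_j,U)^2\le2\mu(U)^2\quad\text{for disjoint }Y_j\subseteq U.\tag{4}$$

For (2), take a random sign vector $y$ on $U$ and apply Khintchine's inequality to each row.

For (3), let $x$ be the indicator of $Q_0\cap U$. Let $y$ equal $1$ on $Q_0\cap U$, and equal the vector from the definition of a near-module on $U\setminus Q_0$. Then $x^{\mathsf T}Sy$ has $|Q_0\cap U|(|U|-1)$ nonzero terms. The negative terms correspond to edges of a forest on $U$, so there are at most $|U|-1$ of them.

Inequality (4) is the cotype 2 property of $\ell_1$. Choose $x_j$ attaining $\nu(Y_j,U)$, and let $z_j$ be the restriction of $Sx_j$ to $U$. Then $\|z_j\|_1=\nu(Y_j,U)$. The inequalities of Khintchine and Minkowski give
$$\mu(U)\ge\mathbb E\Big\|\sum_j\varepsilon_jz_j\Big\|_1\ge\frac1{\sqrt2}\sum_{v\in U}\Big(\sum_jz_j(v)^2\Big)^{1/2}\ge\frac1{\sqrt2}\Big(\sum_j\|z_j\|_1^2\Big)^{1/2}.$$

As in the theory of two-graphs, call a set *coherent* if each of its triples spans an odd number of edges. Coherence is invariant under switching. Cliques are coherent, and a coherent set meets an independent set in at most two vertices. Let $\kappa(Z)$ be the largest size of a coherent subset of $Z$, and define the *weight*
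$$w(Z)=\max\{|Z|/b,\ \kappa(Z)/\sqrt h\}.$$
The weight is monotone and subadditive.

**Lemma 6.** *There is $Z\subseteq V$ such that $U=V\setminus Z$ has at least $\sqrt h$ vertices and*
$$\nu(Y,U)\le\eta\mu(U)\quad\text{whenever }Y\subseteq U\text{ and }w(Y)\le w(Z)+5K.\tag{5}$$

*Proof.* Put $\rho=(1-\eta^2/2)^{1/2}$. For $L\ge1$, let $I(L)$ be the least integer $I\ge0$ with $8\eta^{-2}K\rho^I<1/L$. Since $I(L)=O(\log(KL))$, there is an absolute constant $\gamma\ge1$ such that $5K\,2^{I(L)}\le(KL)^\gamma$.

We first choose $L$ so that
$$w(Z)\le(KL)^\gamma\quad\Longrightarrow\quad \mu(V\setminus Z)\ge bh/L\ \text{ and }\ |V\setminus Z|\ge\sqrt h.\tag{6}$$
Put $\Lambda=2(16K)^\gamma$. Both $\Lambda$ and $(16K\Lambda)^\gamma$ are bounded by fixed powers of $\log h$. There are three cases.

- If $\Lambda\sqrt h\le b\le h/\Lambda$, take $L=16$. Then $w(Z)\le\Lambda/2$ gives $|Z|\le h/2$ and $|Q_0\cap Z|\le\kappa(Z)\le b/2$. By (3), $\mu(V\setminus Z)\ge bh/16$.
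- If $b<\Lambda\sqrt h$, take $L=16\Lambda$. For large $h$ we have $|Z|\le b(KL)^\gamma\le h/2$. By (2), $\mu(V\setminus Z)\ge h^{3/2}/16\ge bh/L$.
- If $b>h/\Lambda$, take $L=16\Lambda$. For large $h$ we have $\kappa(Z)\le\sqrt h(KL)^\gamma\le b/2$, so $|Q_0\setminus Z|\ge b/2\ge\sqrt h$. By (3), $\mu(V\setminus Z)\ge b^2/16\ge bh/L$.

This proves (6). Put $I=I(L)$ and $Z_0=\emptyset$. Given $Z_i$, write $U_i=V\setminus Z_i$ and $\mu_i=\mu(U_i)$. If (5) fails for $Z_i$, choose a violating set $Y_i$ and put $Z_{i+1}=Z_i\cup Y_i$. Inductively, $w(Z_i)\le5K(2^i-1)$, so (6) applies for all $i\le I$. It remains to show that the process stops at some $i\le I$.

Suppose instead that $Y_0,\dots,Y_I$ all exist, and put $T_i=\sum_{j=i}^I\mu_j^2$. By (4),
$$\eta^2T_i\le\sum_{j=i}^I\nu(Y_j,U_j)^2\le\sum_{j=i}^I\nu(Y_j,U_i)^2\le2\mu_i^2.$$
Hence $T_{i+1}=T_i-\mu_i^2\le\rho^2T_i$, and so $\mu_I^2\le\rho^{2I}T_0\le2\eta^{-2}\rho^{2I}\mu_0^2$. Also, $\eta\mu_0<\nu(Y_0,V)\le5Kbh$. Therefore
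$$\mu_I\le8\eta^{-2}K\rho^Ibh<bh/L,$$
contradicting (6). ∎

### 3.2 Three large cuts

Fix $Z$ and $U$ from Lemma 6, and write $\mu=\mu(U)$. For disjoint sets $A,B$, put $S(A,B)=\sum_{u\in A,v\in B}S_{uv}$. For $A\subseteq U$, put $\delta(A)=S(A,U\setminus A)$.

**Lemma 7.** *There is a partition $U=A_1\cup A_2\cup A_3$ with $|\delta(A_i)|>\eta\mu$ for each $i$.*

*Proof.* Let $D=\max_A|\delta(A)|$. We first show that $D\ge\mu/24$.

Take sign vectors $x,y$ attaining $\mu$. Restrict $x$ to a uniformly random subset of $U$, and $y$ to its complement. Since the diagonal of $S$ is zero, the expected value of $x^{\mathsf T}Sy$ is now $\mu/4$. Fix a subset achieving at least this value, and split both sides according to sign. This gives disjoint $P,P'$ with $|S(P,P')|\ge\mu/16$. The identity
$$2S(P,P')=\delta(P)+\delta(P')-\delta(P\cup P')$$
yields $D\ge\mu/24$.

Negating $S$ within this proof if necessary, choose $A$ with $\delta(A)=D$. Put $A_3=U\setminus A$. Place each vertex of $A$ independently in $A_1$ with probability $p$, and otherwise in $A_2$. If $E$ is the sum of $S_{uv}$ over unordered pairs in $A$, then
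$$\mathbb E\,\delta(A_1)=pD+2p(1-p)E,\qquad \mathbb E\,\delta(A_2)=(1-p)D+2p(1-p)E.$$
If $|D+E|\ge D/4$, take $p=1/2$. Otherwise $-5D/4<E<-3D/4$, and we take $p=1/4$. In either case, both expectations have absolute value at least $D/32\ge\mu/768$.

The Efron–Stein inequality [2, Theorem 3.1] bounds the variance of a function of independent variables by half the sum of the expected squared changes caused by resampling one variable. For $i=1,2$, let $z\in\{\pm1\}^U$ be the sign vector of $A_i$. Moving a vertex $v$ changes $\delta(A_i)$ by $\pm(Sz)_v$, and
$$\sum_{v\in U}(Sz)_v^2\le|U|\sum_{v\in U}|(Sz)_v|\le|U|\mu.$$
By (2), the variance is therefore at most $2\mu^2/\sqrt{|U|}$. Since $|U|\ge\sqrt h$ and $1/768>\eta$, Chebyshev's inequality gives the required partition for large $h$. ∎

### 3.3 Proof of Proposition 5

Take $V_1=A_1$, $V_2=A_2$ and $V_3=A_3\cup Z$. Suppose that $\pi:V\setminus W\to V$ is an induced embedding of $H-W$ in $H^{V_i}$. If $c$ is the sign vector of $V_i$, then
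$$S_{uv}=c_{\pi u}c_{\pi v}S_{\pi u,\pi v}.\tag{7}$$
Thus $\pi$ and its partial inverse preserve coherence and weight.

Let $W'=V\setminus\pi(V\setminus W)$. We claim that $W$ and $W'$ both have weight at most $5K$. We have $|W'|=|W|\le Kb$ and $\kappa(W)\le2K$, so it remains to bound $\kappa(W')$.

For $x\in W'$, follow the sequence $x,\pi x,\pi^2x,\dots$ as long as it is defined. The map $\pi$ is injective and $x$ has no preimage. Hence these sequences have no repetitions and are pairwise disjoint. Each ends in $W$, after $j(x)\ge0$ steps, say. At most $\sqrt h$ starting vertices have $j(x)\ge\sqrt h$.

Let $X\subseteq W'$ be coherent. For each $j$, the map $\pi^j$ sends $\{x\in X:j(x)=j\}$ to a coherent subset of $W$, so this set has at most $2K$ vertices. Therefore
$$|X|\le\sqrt h+2K(\sqrt h+1)\le5K\sqrt h,$$
which proves the claim.

Now put $B=\{v\in U\setminus W:\pi v\in U\}$ and $B'=\pi(B)$. Then
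$$U\setminus B\subseteq W\cup\pi^{-1}(Z),\qquad U\setminus B'\subseteq W'\cup\pi(Z\setminus W).$$
Both sets have weight at most $w(Z)+5K$, so (5) applies to them.

For a sign vector $x$ on $U$, setting its coordinates in $Y$ to zero changes $x^{\mathsf T}Sx$ by at most $2\nu(Y,U)$. Writing subscripts for restrictions, (7) gives $\mathbf 1_B^{\mathsf T}S\mathbf 1_B=c_{B'}^{\mathsf T}Sc_{B'}$. Consequently,
$$4|\delta(A_i)|=\big|\mathbf 1_U^{\mathsf T}S\mathbf 1_U-c_U^{\mathsf T}Sc_U\big|\le2\nu(U\setminus B,U)+2\nu(U\setminus B',U)\le4\eta\mu.$$
This contradicts Lemma 7. ∎

## 4. The general reduction

The next lemma supplies the adjacencies between different gadgets.

**Lemma 8.** *There is a symmetric function $\theta:[4h]^2\to\{\pm1\}$ with the following property. Let $\mathcal E$ be a hypergraph on $V$ without cycles, let $\ell:V\to[4h]$ be injective on each hyperedge, and let $s\in\{\pm1\}^V$. Suppose that*
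$$S_{uv}=s_us_v\,\theta(\ell(u),\ell(v))\tag{8}$$
*for all distinct $u,v$ sharing no hyperedge. Then, for some $M\in\mathcal E\cup\{\emptyset\}$, the set $V\setminus M$ is a union of at most $K$ independent near-modules.*

*Proof.* Set $\theta(i,i)=-1$, and choose the values on unordered pairs of distinct labels independently and uniformly. Consider distinct vertices $u_1,\dots,u_r,v_1,\dots,v_r$, equipped with $2r$ distinct labels and arbitrary signs. Equation (8) holds on all pairs $u_iv_j$ with probability $2^{-r^2}$. There are at most $(8h^2)^{2r}<2^{r^2}$ such choices. Hence we can fix $\theta$ so that

$(*)$ no such choice satisfies (8) on all pairs $u_iv_j$.

Now let $\mathcal E,\ell,s$ be given. Suppose first that some hyperedge $M$ has at least $3r$ vertices. Because there are no cycles, a vertex outside $M$ shares a hyperedge with at most one vertex of $M$. It also shares its label with at most one vertex of $M$. If $r$ vertices outside $M$ had distinct labels, we could therefore choose $r$ vertices in $M$ to contradict $(*)$. So $V\setminus M$ uses fewer than $r$ labels.

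Otherwise, put $M=\emptyset$. Every block of the shadow has fewer than $3r$ vertices, so the shadow is $3r$-colourable. By $(*)$, each colour class uses fewer than $2r$ labels.

In both cases, $V\setminus M$ uses at most $6r^2$ labels. Partition it by label and sign into at most $K$ classes, and let $Q$ be one of them. Each hyperedge contains at most one vertex of $Q$. Since $\theta(i,i)=-1$, equation (8) shows that $Q$ is independent.

For $u\in Q$ and $v\notin Q$, the right side of (8) depends only on $v$; call it $y_v$. The pairs with $S_{uv}\ne y_v$ lie in hyperedges and form at most one star in each. Since $\mathcal E$ has no cycles, these stars form a forest. Thus $Q$ is a near-module. ∎

**Proof of Theorem 1.** Assume (1), and fix $V_1,V_2,V_3$ from Proposition 5 and $\theta$ from Lemma 8. These depend only on $H$.

Given an NAE instance, form for each clause $(x_1,x_2,x_3)$ a tuple indexed by $V$, with entry $x_i$ at every position in $V_i$. Apply Lemma 4 with $k=g=h$, $d=7$ and $q=2$. The labels then lie in $[4h]$.

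Define a graph $G$ on the terminals. On every lift, place a copy of $H$ according to its indexing by $V$. This is consistent because two lifts share at most one terminal. Join two terminals $u,v$ that share no lift exactly when $\theta(\ell(u),\ell(v))=1$.

Suppose that $G^s$ is $H$-free, and let $f(x)$ be a most frequent sign in the cloud of $x$. If $f$ were constant on a clause, then $s$ would be constant on a faithful lift of that clause. This lift would still induce $H$ in $G^s$. Hence $f$ satisfies the instance.

Conversely, take a satisfying assignment, and let $s$ give each terminal the value of its variable. Every lift then induces one of $H^{V_1},H^{V_2},H^{V_3}$ in $G^s$. Suppose that $G^s$ contains an induced $H$, and identify its vertex set with $V$.

Let $\mathcal E$ consist of the intersections of lifts with this set that have at least two vertices. A cycle of $\mathcal E$ would have length at most $h$, so there is none. Equation (8) holds by construction. Lemma 8 and (1) give $M$ such that $W=V\setminus M$ is a union of at most $K$ independent sets, each of size at most $b$. But $M$ lies in one lift, so $H-W$ is an induced subgraph of some $H^{V_i}$. This contradicts Proposition 5. ∎

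## 5. Proof of Theorem 2

### 5.1 Complete graphs

Let $t\ge4$. We first build a fixed graph $R$. Take variables $0,1,2,3$. For each nonempty $A\subseteq\{1,2,3\}$, take a copy $\tau_A$ of the tuple $(0,\dots,0,1,2,3)$ of length $t$. Apply Lemma 4 with $q=2$ and $g=3$, and call the clouds $R_0,\dots,R_3$. On each lift of $\tau_A$, place $K_t$ switched at the entries belonging to $A$. Add no other edges.

Every clique of $R$ with at least two vertices lies in one lift. Thus $R$ is $K_t$-free, $R_0$ has clique number at most $t-3$, and $R_1,R_2,R_3$ are independent.

We reduce from 3-SAT with three distinct variables per clause. Build a graph $\Gamma$ with an edge $x\bar x$ for each variable. For each clause $l_1\vee l_2\vee l_3$, add a triangle $c_1c_2c_3$ and the edges $c_i\bar l_i$. Literal vertices have *type* $1$, and $c_i$ has type $i$. Form $G$ from the disjoint union of $R$, $\Gamma$ and a clique $D$ of size $t-2$ by joining each vertex of type $i$ to all of $R_0\cup R_i$.

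Suppose that $G^s$ is $K_t$-free, and let $f(i)$ be a most frequent sign on $R_i$. We may assume $f(0)=1$. If $A=\{i:f(i)=-1\}$ were nonempty, a faithful lift of $\tau_A$ would become $K_t$. So $f\equiv1$. A faithful lift of $\tau_{\{3\}}$ now contains an unswitched clique $X$ with $t-3$ vertices in $R_0$, one in $R_1$ and one in $R_2$.

No vertex of $D$ is switched, since it would form a $K_t$ with $X$. Let $T$ be the set of switched vertices of $\Gamma$. Then:

- $T$ is independent, since an edge in $T$ would form a $K_t$ with $D$.
- $T$ meets each edge $x\bar x$, since otherwise that edge forms a $K_t$ with $X\setminus R_2$.
- $T$ meets each clause triangle, since otherwise that triangle forms a $K_t$ with $X\cap R_0$.

The literals in $T$ therefore form a satisfying assignment.

Conversely, take a satisfying assignment. Let $T$ consist of the true literals and, in each clause, the vertex $c_i$ for the least $i$ such that $l_i$ is true. Then $T$ is independent, $\Gamma-T$ is triangle-free, and each edge of $\Gamma-T$ joins different types. So a clique of $G^T$ contains at most one vertex of $T$ and at most two of $\Gamma-T$, the latter of different types.

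Outside $\Gamma$, an unswitched vertex of type $i$ has neighbourhood $R_0\cup R_i$. A switched one has neighbourhood $D\cup R_j\cup R_k$, where $\{i,j,k\}=\{1,2,3\}$. Thus a clique with $0,1,2$ or $3$ vertices in $\Gamma$ has at most $t-1$, $t-2$, $t-3$ or $0$ other vertices, respectively. Hence $G^T$ is $K_t$-free.

### 5.2 Patterns and long cycles

The remaining reductions are from NAE. We view $s$ as a colouring. An edge is *cut* if its ends have different colours, and a colouring is *proper* if all edges are cut. The letters $\mathsf A,\mathsf B$ denote the two colours, in either order.

A *pattern* of $H$ is a graph $H^c$ together with its colouring $c$. The graph $G^s$ contains an induced $H$ exactly when $G$, coloured by $s$, contains an induced pattern.

**Lemma 9.** *Let $H=P_t$ with $t\ge6$, or $H=C_t$ with $t\ge7$. If $H^c$ is triangle-free, then $c$ is constant, or $c$ is a proper colouring of $H$, or $H=P_6$ and $c=\mathsf{ABAABA}$.*

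*Proof.* Suppose that $c$ is nonconstant and some edge $e$ of $H$ has colours $\mathsf{AA}$. To avoid a triangle in $H^c$, every $\mathsf B$-vertex must be adjacent in $H$ to an end of every $\mathsf{AA}$-edge. Thus there are at most two $\mathsf B$-vertices.

If there is only one, there are at most two $\mathsf{AA}$-edges and at most four edges in total, which is impossible. So there are two, one on each side of $e$. Since $H$ has no cycle of length at most six, $e$ is the only $\mathsf{AA}$-edge. Then $H$ has at most five edges, which gives the exceptional case. ∎

Let $H=C_t$ with $t\ge7$. For each clause $(x,y,z)$, take the tuple $(x,y,z,\dots,z)$ of length $t$. Apply Lemma 4 with $q=2$ and $g=t$. Form $G$ by placing a $t$-cycle on each lift. These are the only cycles of $G$ of length at most $t$.

As in Theorem 1, an $H$-free switching gives a satisfying assignment by majority. Conversely, colour the clouds by a satisfying assignment. Each lift then has a colour class of size one or two. By Lemma 9, the only possible patterns are a monochromatic $C_t$ and, for even $t$, a $(t/2-2)$-regular graph with two equal colour classes. Either contains a cycle and so would occupy a lift. Its colour classes rule this out.

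### 5.3 Paths

Let $H=P_t$ with $t\ge6$. Our graph will have no cycle of length at most $t+1$, so only patterns that are forests matter. By Lemma 9, these are:

- a monochromatic $P_t$;
- for $t=7$, a properly coloured $P_7$;
- for $t=6$, a properly coloured $P_4+K_2$, and a $P_6$ coloured $\mathsf{ABAABA}$.

For $t\ge8$, switching the proper colouring creates a four-cycle on positions $1,6,3,8$, so it gives no forest.

We use the following *words* of variables. For $t\ge7$, a clause $(x,y,z)$ gives the periodic word $xyzxyz\cdots$ of length $t$. For $t=6$, introduce for each variable $x$ a new variable $\bar x$ and the word $xxx\bar x\bar x\bar x$. A clause $(x,y,z)$ then gives the word $x\bar yz\bar x$.

Turn each word into a tuple by repeating every letter three times. Apply Lemma 4 with $g=t+1$ and $q=2t^2$. For each lift, create a new path, its *spine*, with one vertex for each letter of the word. Join each spine vertex to its three terminals by internally disjoint paths, called *legs*. Legs have length two for $t\le7$ and length one for $t\ge8$. Each gadget is a tree, so the resulting graph $G$ has no cycle of length at most $t+1$.

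Suppose that $G^s$ is $P_t$-free. Call a spine vertex *bad* if it has the same colour as all three of its terminals. Each leg of a bad vertex is monochromatic or, when $t\le7$, properly coloured. For every bad vertex, choose two legs of the same kind. Join their terminals in an auxiliary graph $\Gamma_0$ if these legs are monochromatic, and in $\Gamma_1$ otherwise.

Neither auxiliary graph contains a path on $t$ vertices. Such a path would expand to a monochromatic or properly coloured path of $G$ with at least $t+1$ vertices, which contains an induced pattern. So both auxiliary graphs are $(t-2)$-degenerate, and hence $t$-colourable.

Colour each terminal by its sign and by its colours in proper $t$-colourings of $\Gamma_0$ and $\Gamma_1$. Let $a(x)$ be the sign component of $f(x)$. A faithful lift has no bad spine vertex, so its spine is coloured according to $-a$.

For $t\ge7$, no spine is monochromatic, so $a$ satisfies every clause. For $t=6$, the variable words force $a(\bar x)=-a(x)$ and provide a spine with a cut edge. A violated clause would give a properly coloured $P_4$ on another spine. Together these form an induced pattern. So again $a$ is satisfying.

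Conversely, take a satisfying assignment, and give $\bar x$ the value opposite to $x$. Colour the clouds accordingly. Give each spine vertex the colour opposite to its terminals, and give inner leg vertices the colour of their spine vertex.

For $t\ge7$, monochromatic paths have at most four vertices. For $t=7$, the cut edges also form a star forest. Thus no pattern occurs.

For $t=6$, every spine consists of two monochromatic intervals of at most three vertices each. Monochromatic paths therefore have at most five vertices. The cut edges form isolated edges and stars centred at terminals, so there is no properly coloured $P_4$. In a path coloured $\mathsf{ABAABA}$, both $\mathsf B$-vertices would be terminals, but terminals have distance at least four. Again no pattern occurs.

### 5.4 Cycles of length five and six

Let $t\in\{5,6\}$. We prove hardness for $J=\overline{C_t}$. A *double star* will mean a monochromatic path $u_1u_2u_3u_4$ with a leaf of the opposite colour attached to each of $u_2$ and $u_3$.

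For $t=5$, we have $J\cong C_5$. Switching one vertex or two adjacent vertices creates a triangle. The triangle-free patterns are therefore a monochromatic $J$, and a $P_4$ coloured $\mathsf{BAAB}$ together with an isolated vertex of colour $\mathsf A$.

For $t=6$, number the vertices along $C_6$. Up to symmetry and complementing the switched set, the patterns are as follows.

| Switched set | Pattern |
|---|---|
| $\emptyset$, $\{1,4\}$ | $J$, with smaller colour class of size $0$ or $2$ |
| $\{1,2,3\}$ | $C_4+2K_1$, with two vertices of each colour on the cycle |
| $\{1,2\}$ | a double star |
| $\{1\}$, $\{1,3\}$ | contains a diamond on $\{1,2,4,6\}$ |
| $\{1,2,4\}$, $\{1,3,5\}$ | contains a diamond on $\{2,3,4,5\}$ |

Introduce a new variable $\bar x$ for each variable $x$. Apply Lemma 4, with $g=6$ and $q=4$, to the following tuples, and build a gadget on each lift.

1. For each $x$, take $(x,x,x,x)$ and $(\bar x,\bar x,\bar x,\bar x)$. Place a $P_4$ on the terminals of each lift.
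2. For each $x$, take $(\bar x,x,\dots,x)$ of length $t$. Join each lift by a perfect matching to a new copy of $J$.
3. For each clause $(x,y,z)$, take $(\bar x,y,z,\bar x)$. Join each lift by a perfect matching, in order, to a new $P_4$.

Add one more copy of $J$ as a separate component, obtaining $G$. Every cycle of length at most six lies in one of the added copies of $J$. In particular, $G$ is diamond-free, and it is triangle-free when $t=5$.

Suppose that $G^s$ is $J$-free. The separate component contains both colours. Hence, for both values of $t$, the rest of $G$ contains no induced double star.

Call a vertex *touched* if it is incident with a cut edge. Colour each terminal by its sign and by whether it is touched. The colour $f$ of every cloud is an untouched one, since otherwise a faithful lift of kind 1 extends to a double star. This double star is induced because no cycle of length at most six passes through a terminal.

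In a faithful lift of kind 2 or 3, each new vertex therefore has the sign of its terminal. Let $a$ be the sign component of $f$. Gadgets of kind 2 force $a(\bar x)=-a(x)$. A violated clause would give a new path coloured $\mathsf{BAAB}$, which forms an induced double star with its two middle terminals. Thus $a$ is satisfying.

Conversely, colour the clouds by a satisfying assignment, with $\bar x$ opposite to $x$. Give each new vertex the colour of its terminal. Colour the separate component with exactly one minority vertex. Every added copy of $J$ now has exactly one minority vertex.

The only patterns that could still occur contain a path coloured $\mathsf{BAAB}$. All four vertices of such a path are touched. No terminal is touched, so the path lies in a copy of $J$ or is the new path of a clause gadget. The first option requires two vertices of each colour, and the second requires a violated clause. Hence $G^s$ is $J$-free. This completes the proof of Theorem 2. ∎

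## 6. Proof of Theorem 3

Both parts use incremental enumeration. Add the vertices one at a time, extend each valid sign vector in both ways, and discard the invalid extensions. For a hereditary target class this finds all solutions. It takes polynomial time whenever the intermediate lists have polynomial size.

**(a)** Suppose that every graph in the lower switching class has at most $d$ vertices. If the family $\{A:G^A\in\mathcal G\}$ shatters a set $X$, then heredity puts every switching of $G[X]$ in $\mathcal G$. Thus $|X|\le d$. By the Sauer–Shelah lemma [11], a family of subsets of an $n$-set that shatters no set of size $d+1$ has at most $\sum_{i\le d}\binom ni$ members. The same bound holds for every induced subgraph of $G$, so incremental enumeration applies.

**(b)** In a diamond-free graph, a vertex outside a clique with two neighbours in it is adjacent to the whole clique. We search for three kinds of solution, which together cover all possibilities.

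*Triangle-free solutions.* These can be detected in polynomial time [4, 5].

*Solutions covered by two cliques.* Choose a maximal clique $A$ whose complement $B$ is a clique. Each vertex of $B$ has at most one neighbour in $A$. If a vertex of $A$ has two neighbours in $B$, it is adjacent to all other vertices. At most $n$ switchings of $G$ have such a universal vertex, and we test them all.

Otherwise, the edges between $A$ and $B$ form a matching. Switching $A$ gives a graph whose complement has maximum degree at most one. Conversely, any such graph switches to two cliques joined by a matching, which is diamond-free. Part (a) tests this case. It applies because every nonempty graph has a switching with an isolated vertex, so the relevant lower switching class has no graph on more than two vertices.

*All other solutions.* Such a solution contains a triangle $T$, and its complement contains an induced odd cycle on a vertex set $B$. Cycles of length at least seven contain the complement of a diamond, so $|B|\le5$. Try all choices of $T$, $B$ and the signs on $T\cup B$.

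We show that any two diamond-free switchings $s,s'$ extending such a choice differ on at most four vertices. Let $Q$ and $Q'$ be the maximal cliques containing $T$ in $G^s$ and $G^{s'}$. In either graph, a vertex outside $T$ has $0$, $1$ or $3$ neighbours in $T$. Changing its sign replaces this number $j$ by $3-j$. It follows that $s$ and $s'$ differ exactly on $Q\triangle Q'$.

Suppose that $Q\setminus Q'$ contains three vertices. They form a triangle in both graphs. Every vertex outside $Q\cup Q'$ has at most one neighbour in this triangle in $G^s$. In $G^{s'}$ it therefore has at least two, and hence three. Diamond-freeness now makes $V(G)\setminus(Q\cup Q')$ a clique of $G^{s'}$.

Since $s$ and $s'$ agree on $B$, this clique and $Q\cap Q'$ cover $B$. That is impossible, because $B$ induces an odd cycle in the complement. Thus $|Q\setminus Q'|\le2$, and by symmetry $|Q\triangle Q'|\le4$.

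Each choice therefore has $O(n^4)$ valid extensions. The same holds in every induced subgraph containing $T\cup B$, so incremental enumeration completes the algorithm. ∎
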